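\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\Sys}{\mathrm{S}}

\begin{document}
\title{Reflected BSDEs on Filtered Probability Spaces:\\
A Short Proof by Monotone Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's theorem on backward stochastic
differential equations with two measurable reflecting barriers, $L^1$
data and a monotone generator in a general filtration. The proof covers
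uniqueness, the criterion for existence, and the convergence of both
penalization schemes. It rests on the observation that the penalized
solution is, up to a fixed process, a difference of two potentials, each
of which increases in both penalty parameters. One monotone limit then
solves the equations with no barrier, with one barrier and with two
barriers. Only textbook martingale theory is used.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\em MSC2020 subject classifications.} Primary 60H10;
Secondary 60G44.}}

\section{Introduction}

This paper concerns backward stochastic differential equations (BSDEs)
with two reflecting barriers, in a filtration which is only assumed to be
right-continuous and complete. The data are a terminal value $\xi$, a
generator $f$, a finite variation process $V$ and progressively
measurable barriers $L,U$. One looks for a c\`adl\`ag process $Y$, a
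local martingale $M$ and a predictable finite variation process $R$ with
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(r,Y_r)\,dr+\int_t^Td(V+R-M)_r,\quad t\in[0,T],
\end{equation}
such that $L\le Y\le U$ almost everywhere and
\begin{equation}\label{min}
\int_0^T(Y_{t-}-\hat L_{t-})\,dR^+_t
=\int_0^T(\hat U_{t-}-Y_{t-})\,dR^-_t=0
\end{equation}
whenever $\hat L,\hat U$ are c\`adl\`ag and
$L\le\hat L\le Y\le\hat U\le U$ almost everywhere.

Equations with two barriers go back to Cvitani\'c and Karatzas \cite{CK},
and condition (\ref{min}) to Peng and Xu \cite{PX}. Both papers treat the
Brownian filtration and $L^2$ data. The case of a general filtration,
$L^1$ data and a continuous monotone generator was settled by Klimsiak
\cite[Theorem 3.3]{K}. His theorem says that a solution with $R$ of
integrable variation exists exactly when the barriers are separated by a
suitably integrable semimartingale along which $f$ is integrable, and
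that the solution is then the limit of two penalization schemes. Our aim
is a simpler proof of this theorem, with all of its convergence
statements. It is Theorem \ref{main} below. The separating semimartingale
has to be of class (D); this is not written in \cite{K}, but the
statement fails without it (see Remark \ref{classD}).

In \cite{K} the penalties are removed one at a time, starting from the
theory of nonreflected equations in \cite{KR}. For one barrier, the
limit is shown to be c\`adl\`ag by a concave change of variable, $L^2$
estimates, weak compactness and a lemma of Peng \cite{Peng}. Minimality
is obtained from limit theorems for semimartingales under the condition
UT and from a formula for the left limits of a Snell envelope \cite{EK}.
For two barriers the construction is run in both orders, and a further
analysis of jumps identifies $R^+$ and $R^-$. The later papers
\cite{K2,Top} build on these results. Klimsiak and Rzymowski \cite{KRz}
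take another route for the related problem in which the barriers are
optional, of class (D), and constrain $Y$ at every time. They extend
Bismut's method \cite{B} of writing $Y$ as a difference of two coupled
Snell envelopes. This requires optimal stopping theory and, again, the
equations with no barrier and with one barrier as earlier stages.

We combine Bismut's idea of splitting $Y$ with penalization, which was
used for stopping games before BSDEs appeared (see \cite{St}). Write the
penalized generator as $p_n-q_m$, where
\[
p_n(t,y)=f^+(t,y)+n(y-L_t)^-,\qquad q_m(t,y)=f^-(t,y)+m(y-U_t)^+ .
\]
The penalized solution $Y^{n,m}$ increases in $n$ and decreases in $m$,
which is why one usually takes iterated limits. However, the potentials
\[
E\Big(\int_t^Tp_n(r,Y^{n,m}_r)\,dr\,\Big|\,\FF_t\Big),\qquad
E\Big(\int_t^Tq_m(r,Y^{n,m}_r)\,dr\,\Big|\,\FF_t\Big)
\]
{\em both increase in both indices}. This follows from Lemma \ref{key},
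whose proof takes a few lines. The double limit therefore exists, and it
is c\`adl\`ag by Meyer's theorem on increasing sequences of
supermartingales. The same lemma gives the a priori bound and identifies
$R^+$ and $R^-$. Condition (\ref{min}) comes from one application of
optional sampling. We use no earlier result on BSDEs, reflected or not,
no Snell envelopes and no compactness argument.

Section \ref{sec2} contains the easy parts of the theorem, uniqueness and
necessity, which are proved essentially as in \cite{K,KR}. The
construction is carried out in Section \ref{sec3}, and the theorem is
deduced from it in Section \ref{sec4}.

\section{Reflected BSDEs: comparison and uniqueness}\label{sec2}

Throughout, $T>0$ and the filtration $\FF=\{\FF_t,t\in[0,T]\}$ satisfies
the usual conditions. We write $\VV$ for the adapted c\`adl\`ag processes
of finite variation starting from $0$, $\VV^1$ for those of integrable
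variation, and $\VV^{1,+}$ for the increasing ones in $\VV^1$. For
$R\in\VV$, $R=R^+-R^-$ is the Jordan decomposition and $|R|=R^++R^-$.
The space $L^1(\FF)$ consists of the progressively measurable $h$ with
$E\int_0^T|h_t|\,dt<\infty$, and $\tint h$ is the process
$\int_0^\cdot h_r\,dr$.

The abbreviation a.e.\ refers to $dt\otimes P$. Other relations between
processes hold almost surely for all $t$. Functions $g(\omega,t,y)$ are
measurable for the product of the progressive and Borel $\sigma$-fields,
their properties in $y$ are required for a.e.\ $(t,\omega)$, and $g(Y)$
is the process $g(t,Y_t)$. The barriers are progressively measurable,
with $L$ taking values in $[-\infty,\infty)$ and $U$ in
$(-\infty,\infty]$.

The potential of $C\in\VV^1$ is the c\`adl\`ag process of class (D) given
by
\[
\Pi(C)_t=E(C_T-C_t\,|\,\FF_t).
\]
We rely on three classical facts.
\begin{enumerate}
\item[(F1)] (Doob--Meyer, \cite[Chapter VII]{DM}.) A c\`adl\`ag
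supermartingale of class (D) vanishing at $T$ equals $\Pi(C)$ for some
predictable $C\in\VV^{1,+}$. A predictable local martingale in $\VV$ is
zero. Consequently, a predictable $B\in\VV^1$ is increasing if $\Pi(B)$
is a supermartingale, that is, if $E(B_t-B_s|\FF_s)\ge0$ for $s\le t$.
\item[(F2)] (Meyer, \cite[Theorem VI.18]{DM}.) The limit of an increasing
sequence of c\`adl\`ag supermartingales which is bounded above by a
c\`adl\`ag supermartingale is a supermartingale with almost surely
c\`adl\`ag paths.
\item[(F3)] (Tanaka--Meyer, \cite[Theorem IV.66]{Pr}.) For a
semimartingale $X$, the process
$X^+-\int_0^\cdot\one_{\{X_{r-}>0\}}\,dX_r$ is increasing, where
$X^+=X\vee0$.
\end{enumerate}

\begin{df}
A triple $(Y,M,R)$ solves RBSDE$(\xi,f+dV,L,U)$ if
\begin{enumerate}
\item[(a)] $Y$ is adapted, c\`adl\`ag and of class (D), $M$ is a local
martingale with $M_0=0$, and $R\in\VV$ is predictable,
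\item[(b)] $\int_0^T|f(t,Y_t)|\,dt<\infty$ a.s.\ and (\ref{eq}) holds,
\item[(c)] $L\le Y\le U$ a.e., and (\ref{min}) holds for all c\`adl\`ag
$\hat L,\hat U$ with $L\le\hat L\le Y\le\hat U\le U$ a.e.
\end{enumerate}
\end{df}

If $L=-\infty$, the choice $\hat L=Y-1$ gives $R^+=0$. Likewise $R^-=0$
if $U=+\infty$. So the definition includes equations with one barrier and
nonreflected equations. Our hypotheses carry the same labels as in
\cite{K}.
\begin{enumerate}
\item[(H1)] For some $\mu\in\BR$, $y\mapsto f(t,y)-\mu y$ is
nonincreasing.
\item[(H2)] $\int_0^T|f(t,y)|\,dt<\infty$ a.s.\ for each $y\in\BR$.
\item[(H3)] $y\mapsto f(t,y)$ is continuous.
\item[(H4)] $\xi$ is $\FF_T$ measurable and integrable, $V\in\VV^1$ and
$f(\cdot,0)\in L^1(\FF)$.
\item[(H6)] There is a process $X$ of class (D), the sum of a local
martingale and an element of $\VV^1$, such that $L\le X\le U$ a.e.\ and
$f(X)\in L^1(\FF)$.
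\end{enumerate}

\begin{lm}\label{tanaka}
Let $X$ be c\`adl\`ag and of class {\rm(D)}, and let $X+B$ be a local
martingale for some $B\in\VV$. If $\one_{\{X_->0\}}\,dB\le dC$ with
$C\in\VV^1$, then
\[
X^+_t\le E(X_T^+|\FF_t)+\Pi(C)_t,\quad t\in[0,T].
\]
\end{lm}
\begin{proof}
By (F3), $X^++C$ is a local martingale plus an increasing process. Being
of class (D), it is a submartingale.
\end{proof}

\begin{stw}\label{comp}
Let $(Y,M,R)$ and $(Y',M',R')$ be solutions with the same $\xi,V,L,U$ and
with generators $f\le f'$, where $f$ is nonincreasing in $y$. Then
$Y\le Y'$. If $f=f'$, the two solutions coincide.
\end{stw}
\begin{proof}
Use (\ref{min}) with $\hat L=Y\wedge Y'$ for the first solution and with
$\hat U=Y\vee Y'$ for the second. It shows that neither $dR^+$ nor
$d(R')^-$ charges $\{Y_->Y'_-\}$. On this set $f(Y)\le f(Y')\le f'(Y')$
a.e. So Lemma \ref{tanaka} applies to $Y-Y'$ with $C=0$. If $f=f'$, then
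$Y=Y'$, and $M-M'=R-R'$ vanishes by (F1).
\end{proof}

\begin{lm}\label{nec}
Assume {\rm(H4)} and let $f$ be nonincreasing in $y$. If $(Y,M,R)$ is a
solution with $R\in\VV^1$, then {\rm(H6)} holds with $X=Y$.
\end{lm}
\begin{proof}
Put $F=\tint\one_{\{Y>0\}}|f(Y)-f(\cdot,0)|$ and
$H=\tint|f(\cdot,0)|+|V|+|R|$. Since $f(Y)\le f(\cdot,0)$ on $\{Y>0\}$,
Lemma \ref{tanaka} applies to $Y$ with $C=H-F\wedge k$ for any $k>0$. At
$t=0$ it gives $E(F_T\wedge k)\le E|\xi|+EH_T$, so $EF_T<\infty$. The
same argument for $-Y$ takes care of $\{Y<0\}$. Hence $f(Y)\in L^1(\FF)$.
\end{proof}

\section{Monotone limits of potentials}\label{sec3}

In this section we fix an integrable $\xi$ and $V\in\VV^1$, and put
$\Xi_t=E(\xi|\FF_t)+\Pi(V)_t$. By a {\em pair} $(p,q)$ we mean two
functions of $(\omega,t,y)$ with values in $[0,\infty]$ such that $p$ is
nonincreasing and $q$ is nondecreasing in $y$. A pair is {\em regular} if
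$p$ and $q$ are finite and satisfy (H2) and (H3).

\begin{df}
Let $C,D\in\VV^{1,+}$ and $Y=\Xi+\Pi(C)-\Pi(D)$. We call $(C,D)$ a
supersolution of the system $\Sys(p,q)$ if
\[
dC\ge p(Y)\,dt,\qquad dD\ge q(Y)\,dt,
\]
and a solution if both relations are equalities.
\end{df}

For a solution, $Y$ solves the nonreflected equation with generator
$p-q$. A supersolution remains one when $p$ and $q$ are made smaller.
Hence the next lemma shows, in particular, that both potentials of a
solution increase when either $p$ or $q$ increases.

\begin{lm}\label{key}
If $(C,D)$ is a solution and $(C',D')$ a supersolution of $\Sys(p,q)$,
then $\Pi(C)\le\Pi(C')$ and $\Pi(D)\le\Pi(D')$.
\end{lm}
\begin{proof}
Let $Y,Y'$ be the associated processes. Then $X=Y-Y'=\Pi(B)$, where
$B=(C-C')+(D'-D)$. Since $X_-=X$ a.e.,
\begin{align*}
dC&=p(Y)\,dt\le p(Y')\,dt\le dC'\quad\mbox{on }\{X_->0\},\\
dD&=q(Y)\,dt\le q(Y')\,dt\le dD'\quad\mbox{on }\{X_-\le0\}.
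\end{align*}
Therefore $\one_{\{X_->0\}}dB\le\one_{\{X_->0\}}d(D'-D)\le d(D'-D)$, and
Lemma \ref{tanaka} gives $X^+\le\Pi(D'-D)$. Thus $\Pi(D'-D)\ge0$ and
$\Pi(C'-C)=\Pi(D'-D)-X\ge0$.
\end{proof}

We now encode the barriers as infinite values of $p$ and $q$.

\begin{stw}\label{limit}
Let $(a,b)$ be a regular pair and, with $\infty\cdot0=0$, let
\begin{equation}\label{pq}
p(t,y)=a(t,y)+\infty\cdot\one_{\{y<L_t\}},\qquad
q(t,y)=b(t,y)+\infty\cdot\one_{\{y>U_t\}}.
\end{equation}
Assume that $\Sys(p,q)$ has a supersolution $(C^*,D^*)$. Let $(p_k,q_k)$
be regular pairs with $p_k\nearrow p$ and $q_k\nearrow q$, and let
$(C^k,D^k)$ solve $\Sys(p_k,q_k)$. Then {\rm RBSDE}$(\xi,a-b+dV,L,U)$ has
a solution $(Y,M,R)$ such that
\[
C=\tint a(Y)+R^+,\qquad D=\tint b(Y)+R^-
\]
belong to $\VV^{1,+}$, $Y=\Xi+\Pi(C)-\Pi(D)$, and
\begin{equation}\label{conv}
\Pi(C^k)\nearrow\Pi(C),\qquad\Pi(D^k)\nearrow\Pi(D).
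\end{equation}
\end{stw}
\begin{proof}
{\em Step 1: the limit.} By Lemma \ref{key},
$0\le\Pi(C^k)\le\Pi(C^{k+1})\le\Pi(C^*)$, and similarly for $D^k$. By
(F2) and (F1) there are predictable $C,D\in\VV^{1,+}$ satisfying
(\ref{conv}). Hence
\[
Y^k:=\Xi+\Pi(C^k)-\Pi(D^k)\rightarrow Y:=\Xi+\Pi(C)-\Pi(D).
\]
For each $j$ we have $\liminf_kp_k(Y^k)\ge\lim_kp_j(Y^k)=p_j(Y)$, so
$\liminf_kp_k(Y^k)\ge p(Y)$ a.e. By Fatou's lemma and (\ref{conv}), for
$s\le t$,
\[
E\Big(\int_s^tp(r,Y_r)\,dr\,\Big|\,\FF_s\Big)
\le\lim_kE(C^k_t-C^k_s|\FF_s)=E(C_t-C_s|\FF_s).
\]
Thus $p(Y)\in L^1(\FF)$, and $K=C-\tint p(Y)$ is increasing by (F1). In
the same way $q(Y)\in L^1(\FF)$ and $A=D-\tint q(Y)$ is increasing. Since
$p(Y)$ and $q(Y)$ are finite a.e., we have $L\le Y\le U$, $p(Y)=a(Y)$ and
$q(Y)=b(Y)$ a.e. So (\ref{eq}) holds with $f=a-b$, $R=K-A$ and a
martingale $M$.

{\em Step 2: the Jordan decomposition.} The processes $\tint p(Y)+R^+$
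and $\tint q(Y)+R^-$ have difference $C-D$. They therefore define the
same $Y$ and form a supersolution of $\Sys(p,q)$. By Lemma \ref{key},
\[
EC^k_T\le E\int_0^Tp(r,Y_r)\,dr+ER^+_T ,
\]
and letting $k\rightarrow\infty$ gives $EK_T\le ER^+_T$. But $dR^+\le dK$
because $R=K-A$. Hence $K=R^+$ and $A=R^-$.

{\em Step 3: minimality.} The argument is modelled on the use of
approximately optimal times in optimal stopping (see \cite{EK}). Put
$S^k=\Pi(C-C^k)$, so that $S^k\searrow0$ and $Y^k\ge Y-S^k$. For
$s\in[0,T)$ and $\eps>0$ define the stopping times
\begin{align*}
\rho=\rho_{s,\eps}&=\inf\Big\{t\ge s;\int_s^tp(r,Y_r-\eps)\,dr>1\Big\}
\wedge T,\\
\rho_k&=\inf\{t\ge s;\,S^k_t>\eps\}\wedge\rho .
\end{align*}
By monotone convergence, $\int_s^\rho p(r,Y_r-\eps)\,dr\le1$. On
$[s,\rho_k)$ we have $p_k(Y^k)\le p(Y-(\eps\wedge S^k))$, and on
$\{\rho_k<\rho\}$ we have $S^k_{\rho_k}\ge\eps$. Optional sampling for
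the martingale $S^k+C-C^k$ yields
\begin{align*}
\eps P(\rho_k<\rho)&+E(K_{\rho_k}-K_s)
\le ES^k_{\rho_k}+E(K_{\rho_k}-K_s)\\
&=ES^k_s+E\int_s^{\rho_k}\big(p_k(r,Y^k_r)-p(r,Y_r)\big)\,dr\\
&\le ES^k_s
+E\int_s^{\rho}\big(p(r,Y_r-(\eps\wedge S^k_r))-p(r,Y_r)\big)\,dr .
\end{align*}
The last integrand lies between $0$ and $p(r,Y_r-\eps)$. It tends to $0$
wherever this bound is finite, since there $p(r,\cdot)$ agrees with the
continuous function $a(r,\cdot)$ on $[Y_r-\eps,\infty)$. By dominated
convergence the right-hand side tends to $0$. So
$P(\rho_k=\rho)\rightarrow1$ and $K_{\rho_k}-K_s\rightarrow0$ in $L^1$,
which gives $K_\rho=K_s$ a.s.

Now let $\hat L$ be c\`adl\`ag with $L\le\hat L\le Y$ a.e., and argue
path by path. We have $\hat L_-\le Y_-$. If $\hat L_{t-}<Y_{t-}$, then
for some rational $\eps>0$ we have $Y-\eps\ge\hat L\ge L$ a.e.\ on a left
neighbourhood of $t$. There $p(Y-\eps)=a(Y-\eps)$, which is integrable in
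time by (H2), because $a$ is monotone and the path of $Y$ is bounded.
Hence $t\in(s,\rho_{s,\eps}]$ for rational $s<t$ close to $t$. The set
$\{\hat L_-<Y_-\}$ is thus covered by countably many intervals of
$dK$-measure zero. This proves (\ref{min}) for $R^+=K$. The proof for
$R^-=A$ is symmetric.
\end{proof}

The proposition also supplies the approximating solutions that it needs.
We use the Lipschitz approximation familiar from \cite{LSM}.

\begin{wn}\label{free}
If $(a,b)$ is regular and $\Sys(a,b)$ has a supersolution, then it has a
solution.
\end{wn}
\begin{proof}
Put $a_k(t,y)=k\wedge\inf_{u\in\mathbb Q}(a(t,y+u)+k|u|)$ and define
$b_k$ likewise. These are regular pairs of bounded functions,
$k$-Lipschitz in $y$, and they increase to $(a,b)$. The map
$W\mapsto\Pi(\tint(a_k-b_k)(\Xi+W))$ is a contraction with constant $1/2$
on the bounded adapted c\`adl\`ag processes with the norm
$\|\sup_te^{4kt}|W_t|\,\|_{L^\infty}$. If $W$ is its fixed point, then
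$(\tint a_k(\Xi+W),\tint b_k(\Xi+W))$ solves $\Sys(a_k,b_k)$. Apply
Proposition \ref{limit} with $L=-\infty$ and $U=+\infty$, in which case
$R=0$.
\end{proof}

The last lemma is needed only for the statement on uniform convergence.
As in \cite{K}, convergence {\em in ucp on} $[s,\tau)$ means that any
subsequence contains one which, almost surely, converges uniformly on
each compact subset of $[s,\tau)\cap[0,T]$. The proof is a local version
of Meyer's classical argument for regular potentials (see
\cite[Chapter VII]{Me}).

\begin{lm}\label{ucp}
Let $C^n,C\in\VV^{1,+}$, with $C^n$ continuous, $C$ predictable and
$\Pi(C^n)\nearrow\Pi(C)$. Let $s\in[0,T)$ and
$\tau_s=\inf\{t>s;\Delta C_t>0\}$, where $\inf\emptyset=\infty$. Then
$\Pi(C^n)\rightarrow\Pi(C)$ and $C^n-C^n_s\rightarrow C-C_s$ in ucp on
$[s,\tau_s)$.
\end{lm}
\begin{proof}
Put $S^n=\Pi(C-C^n)$ and $G^n_t=\int_s^td(C-C^n)$ for $t\ge s$. The
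predictable set $\{(t,\omega);\,s<t\le\tau_s,\ \Delta C_t>0\}$ is the
graph of a stopping time $\zeta$, equal to $\tau_s$ or $\infty$. So
$\zeta$ is predictable; let $\{\zeta_j\}$ announce it. The process $C$ is
continuous on $[s,(s\vee\zeta_j)\wedge\tau_s\wedge T]$, and these
intervals eventually contain any compact subset of
$[s,\tau_s)\cap[0,T]$. By a diagonal argument it suffices to show that
$\sup_{[s,\tau]}(S^n+|G^n|)\rightarrow0$ in probability when
$\tau\in[s,T]$ is a stopping time and $C$ is continuous on $[s,\tau]$.

Fix $\delta>0$. The times
$\sigma_n=\inf\{t\ge s;S^n_t>\delta\}\wedge\tau$ increase to some
$\sigma\le\tau$. Put $\eta_n=ES^n_{\sigma_n}$. Since $C-C^k$ is
continuous on $[s,\tau]$, we have
$\limsup_n\eta_n\le\lim_nES^k_{\sigma_n}=ES^k_\sigma$ for every $k$.
Hence $\eta_n\rightarrow0$, and
\begin{equation}\label{supS}
P(\sigma_n<\tau)\le P\Big(\sup_{[s,\tau]}S^n>\delta\Big)
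\le\eta_n/\delta\rightarrow0 .
\end{equation}

Next fix $\eps>0$ and let
$\theta=\inf\{t\ge s;|G^n_t|\ge\eps\}\wedge\sigma_n$. On $[s,\theta]$ the
process $G^n$ is continuous, $|G^n|\le\eps$, and $S^n+G^n$ is a
martingale. Integration by parts shows that
$G^nS^n+\frac12(G^n)^2-\int_s^\cdot S^n\,dG^n$ is a local martingale
there. It is of class (D), because $0\le S^n\le\delta$ on $[s,\theta)$.
Using $dG^n\le dC$ and $S^n_\theta\le\delta+S^n_{\sigma_n}$ we get
\[
\tfrac12E(G^n_\theta)^2=E\int_s^\theta S^n_r\,dG^n_r-EG^n_\theta S^n_\theta
\le\delta EC_T+\eps(\delta+\eta_n).
\]
By (\ref{supS}) and Chebyshev's inequality,
\[
\limsup_nP\Big(\sup_{[s,\tau]}|G^n|\ge\eps\Big)
\le2\eps^{-2}\delta(EC_T+\eps).
\]
It remains to let $\delta\rightarrow0$.
\end{proof}

\section{BSDEs with two reflecting barriers: existence and approximation}
\label{sec4}

For $n,m\ge1$ put
\[
f_n(t,y)=f(t,y)+n(y-L_t)^-,\qquad f_{n,m}(t,y)=f_n(t,y)-m(y-U_t)^+ .
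\]
The two schemes of \cite{K} are the solution $(Y^{n,m},M^{n,m},0)$ of the
nonreflected equation RBSDE$(\xi,f_{n,m}+dV,-\infty,+\infty)$ and the
solution $(\bar Y^n,\bar M^n,-\bar A^n)$ of
RBSDE$(\xi,f_n+dV,-\infty,U)$. We set $\bar K^n=\tint n(\bar Y^n-L)^-$.

\begin{tw}\label{main}
Under {\rm(H1)--(H4)}, {\rm RBSDE}$(\xi,f+dV,L,U)$ has at most one
solution. It has a solution $(Y,M,R)$ with $R\in\VV^1$ if and only if
{\rm(H6)} holds. In that case both schemes are well defined, and
\begin{enumerate}
\item[\rm(i)] $Y^{n,m}_t\rightarrow Y_t$ as $n,m\rightarrow\infty$, and
$\bar Y^n_t\nearrow Y_t$, for $t\in[0,T]$,
\item[\rm(ii)] $d\bar A^n\le d\bar A^{n+1}$, and
$\bar A^n_t\nearrow R^-_t$ for $t\in[0,T]$,
\item[\rm(iii)] for each $s\in[0,T)$, $\bar Y^n\rightarrow Y$ and
$\bar K^n-\bar K^n_s\rightarrow R^+-R^+_s$ in ucp on $[s,\tau_s)$, where
$\tau_s=\inf\{t>s;\Delta R^+_t>0\}$.
\end{enumerate}
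\end{tw}
\begin{proof}
Multiply $Y,X,L,U,dV,dR,dM$ by $e^{\mu t}$ and $\xi$ by $e^{\mu T}$, and
replace $f$ by $e^{\mu t}f(t,e^{-\mu t}y)-\mu y$. This standard change of
variables preserves the hypotheses, the form of the penalties and the
assertions (for (iii), integrate by parts). So we may assume that $f$ is
nonincreasing in $y$. Uniqueness is then Proposition \ref{comp}, and the
necessity of (H6) is Lemma \ref{nec}. From now on assume (H6).

{\em Existence.} Define $p,q$ by (\ref{pq}) with $a=f^+$ and $b=f^-$.
Since $X$ is of class (D), $X+B$ is a martingale for some $B\in\VV^1$.
Changing $X$ and $B$ at time $T$ only, we may assume that $X_T=\xi$, so
that $X=\Xi+\Pi(B-V)$. Let $H=B-V-\tint f(X)\in\VV^1$. Since
$L\le X\le U$ a.e., the processes
\[
C^*=\tint f^+(X)+H^+,\qquad D^*=\tint f^-(X)+H^-
\]
form a supersolution of $\Sys(p,q)$, with associated process $X$.

Let $p_n=f^++n(y-L)^-$ and $q_m=f^-+m(y-U)^+$. Then $p_n\nearrow p$ and
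$q_m\nearrow q$, and the pairs $(p_n,q_m)$ are regular because
$(y-L)^-+(y-U)^+\le|y-X|$ a.e. By Corollary \ref{free}, $\Sys(p_n,q_m)$
has a solution $(C^{n,m},D^{n,m})$. As $p_n-q_m=f_{n,m}$, the associated
process is $Y^{n,m}$.

Proposition \ref{limit}, applied to the sequence $(p_k,q_k)$, gives a
solution $(Y,M,R)$ with $R\in\VV^1$. Applied for fixed $n$ to the
sequence $(p_n,q_k)$, with $a=p_n$, $b=f^-$ and barriers $-\infty,U$, it
gives $(\bar Y^n,\bar M^n,-\bar A^n)$. The corresponding elements of
$\VV^{1,+}$ are
\begin{align*}
C&=\tint f^+(Y)+R^+,& D&=\tint f^-(Y)+R^-,\\
\bar C^n&=\tint f^+(\bar Y^n)+\bar K^n,&
\bar D^n&=\tint f^-(\bar Y^n)+\bar A^n .
\end{align*}

{\em Proof of} (i). By Lemma \ref{key}, $\Pi(C^{n,m})$ and
$\Pi(D^{n,m})$ are nondecreasing in each index. For such arrays the
diagonal, double and iterated limits coincide. So (\ref{conv}) gives
$Y^{n,m}\rightarrow Y$ and
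\begin{equation}\label{bar}
\Pi(\bar C^n)\nearrow\Pi(C),\qquad\Pi(\bar D^n)\nearrow\Pi(D).
\end{equation}
It follows from (\ref{conv}) and (\ref{bar}) that
$Y^{n,m}\searrow\bar Y^n$ as $m\rightarrow\infty$ and that
$\bar Y^n\nearrow Y$, the monotonicity being due to Proposition
\ref{comp}. This proves (i). Since $f^+$ and $f^-$ are monotone and
continuous in $y$, dominated convergence also gives
\begin{equation}\label{gen}
\lim_mf^-(Y^{n,m})=f^-(\bar Y^n),\qquad
\lim_nf^\pm(\bar Y^n)=f^\pm(Y)\quad\mbox{in }L^1(\FF).
\end{equation}

{\em Proof of} (ii). Let
$A^{n,m}=\tint m(Y^{n,m}-U)^+=D^{n,m}-\tint f^-(Y^{n,m})$. By
(\ref{conv}), (\ref{bar}) and (\ref{gen}), for each $t$,
\[
\lim_m\Pi(A^{n,m})_t=\Pi(\bar A^n)_t,\qquad
\lim_n\Pi(\bar A^n)_t=\Pi(R^-)_t\quad\mbox{in }L^1(P).
\]
If $k\ge n$, then $Y^{k,m}\ge Y^{n,m}$ by Proposition \ref{comp}, so
$\Pi(A^{k,m}-A^{n,m})$ is a supermartingale. Letting $m\rightarrow\infty$
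and then $k\rightarrow\infty$, we see that $\Pi(\bar A^k-\bar A^n)$ and
$\Pi(R^--\bar A^n)$ are supermartingales. By (F1), $\bar A^k-\bar A^n$
and $R^--\bar A^n$ are increasing. Since
$E(R^-_T-\bar A^n_T)\rightarrow0$, (ii) follows.

{\em Proof of} (iii). The processes $\bar C^n$ are continuous, and $C$
has the same jumps as $R^+$. By (\ref{bar}), Lemma \ref{ucp} applies to
$\bar C^n$ and $C$. Its first assertion gives the convergence of
$\bar Y^n$, because $0\le Y-\bar Y^n\le\Pi(C-\bar C^n)$. Its second
assertion and (\ref{gen}) give the convergence of $\bar K^n-\bar K^n_s$.
\end{proof}

\begin{uw}\label{classD}
In \cite{K}, hypothesis (H6) is printed without the requirement that $X$
be of class (D), although the one-barrier hypothesis (H5) there implies
this property. The requirement cannot be dropped. Let $X$ be a continuous
local martingale on $[0,T]$ which is not a martingale and has
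$E|X_T|<\infty$, for instance the reciprocal of a three-dimensional
Bessel process started at $1$. Take $L=U=X$, $\xi=X_T$, $f=0$ and $V=0$.
Any solution would have $Y=X$, which is not of class (D). On the other
hand, the requirement excludes no case in which the conclusion holds,
since (H6) as stated here is necessary.
\end{uw}

\end{document}
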